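# Directed circuits of length divisible by k

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circuit is *k-divisible* if its length is a multiple of $k$. The search for a 2-divisible directed circuit is equivalent to the recognition of Pfaffian bipartite graphs, and can be carried out in polynomial time. We show that the search for a $k$-divisible directed circuit is W[1]-hard with parameter $k$. Unless FPT = W[1], it therefore has no algorithm with running time $f(k)n^{O(1)}$. The same holds for the search for a circuit that satisfies $k$ parity conditions at once. The complexity for a single fixed $k\ge 3$ remains open.

## 1. Introduction

All graphs and digraphs below are finite and have neither loops nor parallel edges. We write $VD$ and $ED$ for the sets of vertices and edges of a digraph $D$, and $(v,w)$ for the edge with origin $v$ and terminus $w$. Paths and circuits in a digraph are directed and repeat no vertex. The *length* of a circuit is the number of its edges, and a circuit is *$k$-divisible* if its length is a multiple of $k$.

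Vazirani and Yannakakis [15] showed that testing a digraph for a 2-divisible circuit is equivalent to testing a bipartite graph for a Pfaffian orientation. Both problems were solved by Robertson, Seymour and Thomas [12] and by McCuaig [10].

**Theorem 1.** *There is a polynomial-time algorithm that decides whether a digraph has a 2-divisible circuit.*

Larger moduli were studied by Arkin, Papadimitriou and Yannakakis [3]. For fixed $k\ge3$ and $0<r<k$ they proved it NP-complete to decide whether a digraph has a circuit of length congruent to $r$ modulo $k$. The residue 0 is not covered by their theorem, and is still recorded as open [2, 16]. If $k$ is part of the input, then the choice $k=|VD|$ gives the Hamiltonian circuit problem, but this says nothing about small moduli.

One might hope to extend Theorem 1 to an algorithm with running time $f(k)n^c$, where $n$ is the size of the digraph and $c$ does not depend on $k$. Several neighbouring problems encourage this hope. Such an algorithm exists for directed circuits of length exactly $k$ [1]. It exists for $k$-divisible circuits in undirected graphs, by theorems of Thomassen [14] and Courcelle [5]. Moreover a non-empty set of disjoint directed circuits whose total length is divisible by $k$ can be detected in randomised polynomial time [11].

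We show that no such extension exists, unless FPT = W[1]. Our main result is the following reduction.

**Theorem 2.** *Let $h\ge2$ and $k\ge 2h(h+2)$. From a graph $G$ with $N$ vertices one can construct, in time $O(kh^2N^2)$, a digraph that has a $k$-divisible circuit if and only if $G$ has a clique with $h$ vertices.*

**Corollary 1.** *Deciding whether a digraph has a $k$-divisible circuit is W[1]-hard with parameter $k$.*

The theorem also applies to each large modulus separately. Fix $k\ge16$ and $c\ge1$. An algorithm that detects $k$-divisible circuits in time $O(n^c)$ would detect cliques with $\lfloor\sqrt{1+k/2}\rfloor-1$ vertices in time $O(N^{2c})$. Polynomial time is ruled out as soon as the modulus grows, however slowly.

**Corollary 2.** *Let $\kappa$ be an unbounded non-decreasing integer function, computable in time polynomial in $n$, with $1\le\kappa(n)\le\sqrt n$. Unless FPT = W[1], no polynomial-time algorithm decides whether a digraph with $n$ vertices has a $\kappa(n)$-divisible circuit.*

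Another way to generalise Theorem 1 is to keep the modulus 2 and impose several conditions.

**Theorem 3.** *Given a digraph and sets $E_1,\dots,E_d$ of its edges, it is W[1]-hard with parameter $d$ to decide whether some circuit has an even number of edges in every $E_i$.*

These results settle the question of fixed-parameter tractability. They fall short of an answer to the question in [3], since each fixed $k$ might still admit a polynomial-time algorithm whose exponent depends on $k$.

**Definitions and Notation.** We put $[N]=\{1,\dots,N\}$. Paths are *disjoint* if they have no common vertex, and a path may consist of one vertex. A problem with parameter $k$ belongs to FPT if it can be solved in time $f(k)n^{O(1)}$ for a computable function $f$. We need only one fact about W[1]: deciding whether a graph has a clique with $h$ vertices is W[1]-complete with parameter $h$ [6].

**Idea behind the proof of Theorem 2.** We add $2h(h+2)$ *return edges* to an acyclic digraph. Lengths are then chosen so that a circuit is $k$-divisible precisely when it contains every return edge. Such a circuit determines a system of disjoint paths in the acyclic digraph.

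Slivkins [13] proved that the disjoint paths problem in acyclic digraphs is W[1]-hard. In that problem, however, the pairing of the ends is prescribed, whereas a circuit may take the return edges in any order. If two paths exchange their ends then the circuit falls into two, but a second exchange elsewhere may join the parts again. Our task is to prevent this.

We let paths cross only inside *blocks*, and arrange that an exchange in a block closes a small circuit that meets no other block. Numbers are handed from one block to the next by *relays*, in which no exchange is possible. A second use of relays ensures that exactly two paths enter each block.

The blocks, and the encoding of a clique by chains of inequalities, are adapted from the grid tiling reductions of Marx and Sidiropoulos [9] and Chitnis [4]. The closest earlier result about circuits is due to Jacob, Włodarczyk and Zehavi [8], who showed that the Hamiltonian circuit problem is W[1]-hard with the size of a feedback vertex set as parameter. There the circuit must visit every vertex, while here only boundedly many edges are compulsory.

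Section 2 describes blocks and relays, and Section 3 assembles them. In Section 4 we analyse the circuits that contain all the return edges, and in Section 5 we prove the results stated above. Section 6 shows that the exponent for digraphs of this kind is at most linear in the number of return edges.

## 2. Blocks and relays

Fix a positive integer $N$ and let $S\subseteq[N]\times[N]$. Take $2N$ disjoint paths, namely the *rows*

$$u_{a,0},\,u_{a,1},\,\dots,\,u_{a,N+1}\qquad(a\in[N])$$

and the *columns*

$$v_{0,b},\,v_{1,b},\,\dots,\,v_{N+1,b}\qquad(b\in[N]).$$

Identify $u_{a,b}$ with $v_{a,b}$ for every pair $(a,b)\in[N]\times[N]$ that is not in $S$. The resulting digraph is the *block* of $S$. We say that $u_{a,b}$ and $v_{a,b}$ have *position* $(a,b)$. Each edge increases one coordinate of the position by 1, so that the block is acyclic.

A block has two *passages*. The *horizontal* passage has entrances $u_{t,0}$ and exits $u_{t,N+1}$. The *vertical* passage has entrances $v_{0,t}$ and exits $v_{N+1,t}$. In either case we speak of entrance $t$ and exit $t$, where $t\in[N]$.

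**Lemma 1.**

*(a) If $(x,y)\in S$, then row $x$ and column $y$ are disjoint.*

*(b) Let $P$ be a path from horizontal entrance $a$ to horizontal exit $a'$, and $Q$ a path from vertical entrance $b$ to vertical exit $b'$. If $P$ and $Q$ are disjoint, then there exists $(x,y)\in S$ with $a\le x\le a'$ and $b\le y\le b'$.*

*Proof*: (a) The only position common to row $x$ and column $y$ is $(x,y)$, and the two vertices with this position were not identified.

(b) For $y\in[N]$, the positions of $P$ with second coordinate $y$ are the pairs $(x,y)$ with $p_y\le x\le p_{y+1}$, where

$$a=p_1\le p_2\le\dots\le p_{N+1}=a'.$$

Call a position $(x,y)$ with $y\in[N]$ *high* if $x<p_y$. All positions of $Q$ have their second coordinate in $[N]$. The first of them is high and the last is not. Hence some edge of $Q$ leads from a high position to one that is not high.

This edge cannot increase the second coordinate, because $p_y\le p_{y+1}$. It therefore leads from $(p_y-1,y)$ to $(p_y,y)$ for some $y$. Put $x=p_y$. Both $P$ and $Q$ have a vertex with position $(x,y)$. These vertices are distinct, and so $(x,y)\in S$. The inequalities hold because neither coordinate decreases along a path. ∎

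A *relay* is a path

$$\alpha,\ y_N,\ z_N,\ y_{N-1},\ z_{N-1},\ \dots,\ y_1,\ z_1,\ \omega .$$

We call $\alpha$ its *start*, $\omega$ its *finish*, $z_t$ its entrance $t$ and $y_t$ its exit $t$.

**Lemma 2.** *A relay contains two disjoint paths whose set of origins is $\{\alpha,z_s\}$ and whose set of termini is $\{y_t,\omega\}$ if and only if $s\le t$. In that case one path runs from $\alpha$ to $y_t$ and the other from $z_s$ to $\omega$.*

*Proof*: The path from $\alpha$ to $\omega$ contains every vertex of the relay, and so cannot be one of the two. The paths from $\alpha$ to $y_t$ and from $z_s$ to $\omega$ are disjoint if and only if $y_t$ precedes $z_s$, that is, if and only if $s\le t$. ∎

## 3. The digraph associated with a graph

Let $G$ be a graph with $VG=[N]$, and let $h\ge2$. We construct a digraph $H$ in four steps.

*Step 1: the blocks.* For each $i\in[h]$ let $Y_i$ and $Z_i$ be copies of the block of

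$$\{(a,N+1-a):a\in[N]\}.$$

For $1\le i<j\le h$ let $X_{ij}$ be a copy of the block of

$$\{(a,b): a\text{ and }b\text{ are adjacent in }G\}.$$

Order the blocks by listing $Y_1,\dots,Y_h$, then the $X_{ij}$ in any order, and then $Z_1,\dots,Z_h$.

*Step 2: the tracks.* We partition the passages into $2h$ sequences, called *tracks*. The track $A_i$ consists of the horizontal passages of $Y_i$ and $Z_i$, the horizontal passages of the $X_{ij}$ with $j>i$, and the vertical passages of the $X_{ji}$ with $j<i$. The track $B_i$ consists of the vertical passages of $Y_i$ and $Z_i$. The passages of a track are listed in the order of their blocks. Thus $A_i$ has $h+1$ passages, $B_i$ has two, and both begin in $Y_i$ and end in $Z_i$.

*Step 3: the bundles.* Give each track a new vertex, its *source*, with an edge to every entrance of its first passage. Give it another new vertex, its *sink*, with an edge from every exit of its last passage.

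Whenever a passage $\pi$ is immediately followed by $\rho$ in a track, we insert a *link* from $\pi$ to $\rho$. A link consists of two new relays, one called *closed* and the other *open*, and of the following edges for every $t\in[N]$:

1. from exit $t$ of $\pi$ to entrance $t$ of the closed relay;
2. from exit $t$ of the closed relay to entrance $t$ of the open relay;
3. from exit $t$ of the open relay to entrance $t$ of $\rho$.

The $N$ edges of any one of these three kinds in a link form a *bundle*. So do the $N$ edges at a source, and the $N$ edges at a sink.

*Step 4: the return edges.* Let $\pi$ be a passage. If $\pi$ is first in its track, let $\alpha(\pi)$ be the source; otherwise let it be the start of the open relay in the link that leads to $\pi$. If $\pi$ is last in its track, let $\omega(\pi)$ be the sink; otherwise let it be the finish of the open relay in the link that leaves $\pi$.

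Add the following *return edges*.

(R1) For each closed relay, add an edge from its finish to its start.

(R2) For each block, with horizontal passage $\pi$ and vertical passage $\pi'$, add $(\omega(\pi),\alpha(\pi'))$.

(R3) For each block, with vertical passage $\pi'$, add $(\omega(\pi'),\alpha(\pi^+))$. Here $\pi^+$ is the horizontal passage of the next block, the last block being followed by the first.

This completes the construction. Every source and every start of a relay is the terminus of exactly one return edge. Every sink and every finish of a relay is the origin of exactly one. No other vertex is incident with a return edge.

There are $h(h+1)$ links and $2h+\binom h2$ blocks. Hence $H$ has $O(h^2N^2)$ vertices and edges, and the number of return edges is

$$K=h(h+1)+2\left(2h+\binom h2\right)=2h(h+2).$$

By a *piece* of $H$ we mean a block, a relay, a source or a sink. The pieces are acyclic and partition $VH$. The edges belonging to no piece are the bundle edges and the return edges, and we call them *outer* edges. In particular an edge of type (R1) is outer, although its ends lie in the same piece.

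**Lemma 3.** *Every circuit of $H$ contains a return edge.*

*Proof*: List the sources, then the blocks in their order, then the sinks. Insert the relays of each link, the closed one first, between the block that the link leaves and the next block of the list. Every bundle edge now leads from an earlier piece to a later one. Since the pieces are acyclic, the lemma follows. ∎

## 4. Circuits containing all the return edges

Let us call a circuit of $H$ *full* if it contains every return edge. We show that $H$ has a full circuit if and only if $G$ has a clique with $h$ vertices.

**Lemma 4.** *If $G$ has a clique with $h$ vertices, then $H$ has a full circuit.*

*Proof*: Let $\{a_1,\dots,a_h\}$ be a clique. Give the value $a_i$ to each passage of $A_i$, and the value $N+1-a_i$ to each passage of $B_i$. For a passage $\pi$ of value $t$ we define a path $W(\pi)$ from $\alpha(\pi)$ to $\omega(\pi)$.

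If $\alpha(\pi)$ is a source, the path begins with the edge to entrance $t$ of $\pi$. Otherwise it follows the open relay from $\alpha(\pi)$ to exit $t$, and then takes the edge to entrance $t$ of $\pi$. It continues along row $t$ if $\pi$ is horizontal, and along column $t$ if $\pi$ is vertical.

If $\pi$ is last in its track, the path ends with the edge to the sink. Otherwise it proceeds to entrance $t$ of the closed relay in the next link and runs to the finish of that relay. It takes the return edge to the start and runs to exit $t$. Finally it passes to entrance $t$ of the open relay and runs to $\omega(\pi)$.

In each block the values of the two passages form a pair in the defining set of the block. The row and column used there are therefore disjoint, by Lemma 1(a). The two subpaths used in any relay are disjoint by Lemma 2, since the values are constant along each track. Thus the $W(\pi)$ are pairwise disjoint paths.

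Together these paths contain every edge of type (R1). The edges of types (R2) and (R3) join them into a single circuit, which traces the horizontal and then the vertical passage of each block in turn. ∎

For the converse, let $C$ be a full circuit and $X$ a piece. The vertices and edges of $C$ that belong to $X$ form a set of disjoint paths. Their origins are the vertices of $X$ at which an outer edge of $C$ ends, and their termini are those at which an outer edge of $C$ begins. Consequently:

$$\text{equally many outer edges of } C \text{ begin in } X \text{ and end in } X. \tag{1}$$

**Lemma 5.** *Every bundle contains exactly one edge of $C$.*

*Proof*: For the bundles at sources and sinks this follows from (1), since each source and each sink is incident with just one return edge.

In any relay one return edge begins and one ends, and $C$ contains them. Hence (1) shows that the three bundles of a link $L$ contain the same number $n(L)$ of edges of $C$.

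Suppose that $n(L)=0$. After using the return edge of the closed relay of $L$, the circuit $C$ cannot leave that relay by a bundle edge. It runs from the start to the finish, and so consists of the relay and its return edge. This is impossible, as $C$ is full. Thus every bundle contains at least one edge of $C$.

We now take the blocks in order, and show that $n(L)=1$ for each link $L$ leaving the current block $X$. Two bundles end in $X$. Each of them comes from a source or belongs to a link that leaves an earlier block, and so contains exactly one edge of $C$. No return edge is incident with a vertex of $X$. By (1), the two bundles that begin in $X$ contain two edges of $C$ in total. Since neither is avoided by $C$, each contains exactly one. ∎

It follows that $C$ uses exactly one entrance and one exit of each passage $\pi$. Let their numbers be $s(\pi)$ and $t(\pi)$ respectively.

**Lemma 6.** *Let $\pi$ be a passage.*

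*(a) The circuit $C$ includes a path from $\alpha(\pi)$ to entrance $s(\pi)$ of $\pi$ that contains no return edge.*

*(b) It includes a path from exit $t(\pi)$ of $\pi$ to $\omega(\pi)$ that contains no return edge of type (R2) or (R3).*

*(c) If $\rho$ immediately follows $\pi$ in a track, then $t(\pi)\le s(\rho)$.*

*Proof*: If $\alpha(\pi)$ is a source then the path in (a) is a single edge. The same is true in (b) if $\omega(\pi)$ is a sink. It remains to consider a link, say from $\pi$ to $\rho$.

By Lemma 5, $C$ enters the closed relay through the first bundle at entrance $t(\pi)$, and leaves it through the second bundle at some exit $m$. It enters the open relay at entrance $m$ and leaves it at exit $s(\rho)$. It also uses the return edges at both ends of both relays. Lemma 2 therefore applies to each relay, and gives

$$t(\pi)\le m\le s(\rho).$$

This proves (c).

Lemma 2 also determines the route of $C$. From exit $t(\pi)$ of $\pi$ it passes to the closed relay and runs to the finish. It takes the edge of type (R1), runs to exit $m$, and passes to the open relay, which it follows to $\omega(\pi)$. This is the path required in (b). The other path of $C$ in the open relay runs from $\alpha(\rho)$ to exit $s(\rho)$. With the next bundle edge it gives the path required in (a) for $\rho$. ∎

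**Lemma 7.** *In each block, $C$ includes a path from the horizontal entrance that it uses to the horizontal exit that it uses, and a disjoint path from the vertical entrance to the vertical exit.*

*Proof*: Let $\pi$ and $\pi'$ be the horizontal and vertical passages of the block. By Lemma 5, $C$ meets the block in two disjoint paths. Their origins are entrance $s(\pi)$ of $\pi$ and entrance $s(\pi')$ of $\pi'$. Their termini are exit $t(\pi)$ of $\pi$ and exit $t(\pi')$ of $\pi'$.

Suppose that the assertion fails. Then one of these paths leads from the entrance of $\pi'$ to the exit of $\pi$. Trace $C$ from $\alpha(\pi')$. By Lemma 6(a) we reach the entrance of $\pi'$, and then by assumption the exit of $\pi$. By Lemma 6(b) we go on to $\omega(\pi)$. The next edge of $C$ is the return edge $(\omega(\pi),\alpha(\pi'))$, which brings us back to the vertex at which we began.

We have therefore traced the whole of $C$ without meeting an edge of type (R3). This contradicts the assumption that $C$ is full. ∎

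**Theorem 4.** *The digraph $H$ has a full circuit if and only if $G$ has a clique with $h$ vertices.*

*Proof*: One implication is Lemma 4. Let $C$ be a full circuit. By Lemmas 7 and 1(b), we can choose for each passage $\pi$ a number $x(\pi)$ with

$$s(\pi)\le x(\pi)\le t(\pi),$$

in such a way that in every block the numbers of the horizontal and vertical passages form a pair in the defining set. If $\rho$ immediately follows $\pi$ in a track, then Lemma 6(c) gives

$$x(\pi)\le t(\pi)\le s(\rho)\le x(\rho).$$

Thus $x$ is non-decreasing along every track.

Fix $i$, and let $a$ and $a'$ be the values of $x$ on the horizontal passages of $Y_i$ and $Z_i$. These are the first and last passages of $A_i$, so that $a\le a'$. The values on the vertical passages of $Y_i$ and $Z_i$ are $N+1-a$ and $N+1-a'$. These passages form $B_i$, so that $a'\le a$. Hence $x$ has a constant value $a_i$ on $A_i$.

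For $i<j$, the pair $(a_i,a_j)$ belongs to the defining set of $X_{ij}$. Therefore $a_i$ and $a_j$ are adjacent in $G$, and in particular distinct. We conclude that $\{a_1,\dots,a_h\}$ is a clique with $h$ vertices. ∎

## 5. From full circuits to divisible circuits

Let $r_1,\dots,r_K$ be the return edges of $H$, where $K=2h(h+2)$.

*Proof of Theorem 2*: Let $k\ge K$. Give weight 1 to each of $r_1,\dots,r_{K-1}$, weight $k-K+1$ to $r_K$, and weight $k$ to every other edge. Form $D$ from $H$ by subdividing each edge into a path whose length is its weight. This takes time $O(kh^2N^2)$.

The circuits of $D$ correspond to those of $H$. Modulo $k$, the length of a circuit of $D$ is the total weight of the return edges in the corresponding circuit of $H$. By Lemma 3 this total lies between 1 and $k$, and it is equal to $k$ precisely for a full circuit. Hence $D$ has a $k$-divisible circuit if and only if $H$ has a full circuit, and Theorem 4 completes the proof. ∎

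Corollary 1 follows on taking $k=K$.

*Proof of Corollary 2*: Given $G$ and $h$, construct $H$ and put $m=|VH|+|EH|$. Let $n_0$ be the least integer with $\kappa(n_0)\ge K$. This is a computable function of $h$. Define

$$n=\max\{n_0,m^2\},\qquad k=\kappa(n).$$

Then $k\ge K$, and the digraph $D$ constructed above has at most $km\le n$ vertices. Add isolated vertices until it has exactly $n$. The result has a $\kappa(n)$-divisible circuit if and only if $G$ has a clique with $h$ vertices. An algorithm polynomial in $n$ would thus place the clique problem in FPT. ∎

*Proof of Theorem 3*: Take $d=K-1$ and $E_i=\{r_i,r_{i+1}\}$ for $i\in[d]$. A circuit of $H$ has an even number of edges in every $E_i$ if and only if it contains all the return edges or none. The second possibility is excluded by Lemma 3. Now apply Theorem 4. ∎

## 6. Digraphs that are nearly acyclic

The digraphs used in Theorem 2 become acyclic when at most $k$ edges are deleted. We end by showing that, for fixed $k$, such digraphs can be handled in polynomial time. A proof of NP-completeness for a single modulus would therefore need digraphs of another kind, unless P = NP. The method is the pebble game of Fortune, Hopcroft and Wyllie [7], with a counter added.

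**Theorem 5.** *Let $D$ be a digraph with $n\ge2$ vertices, and let $F$ be a given set of $q\ge1$ edges such that $D-F$ is acyclic. Then one can decide in time $kn^{O(q)}$ whether $D$ has a $k$-divisible circuit.*

*Proof*: Order $VD$ so that every edge of $D-F$ leads forwards. Every circuit meets $F$. We examine each of the $n^{O(q)}$ possible non-empty sequences $f_1,\dots,f_p$ of distinct edges in which it might do so.

Let $s_i$ be the terminus of $f_i$ and $t_i$ the origin of $f_{i+1}$, where $f_{p+1}=f_1$. We need disjoint paths $P_1,\dots,P_p$ in $D-F$, with $P_i$ leading from $s_i$ to $t_i$, whose total length is congruent to $-p$ modulo $k$. We may assume that the $s_i$ are distinct.

Place pebble $i$ on $s_i$, and call it *finished* when it stands on $t_i$. A move takes the unfinished pebble on the earliest vertex and slides it along an edge of $D-F$ to an unoccupied vertex. Disjoint paths $P_i$ clearly give a sequence of moves that finishes every pebble.

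Conversely, when a pebble leaves a vertex, all other unfinished pebbles stand on later vertices, and so no pebble visits that vertex again. The pebbles therefore trace disjoint paths. In both directions the number of moves is the total length of the paths.

It now suffices to search the at most $kn^p$ states, each of which records the positions of the pebbles and the number of moves modulo $k$. ∎
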